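\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the $5n/9$ bound on induced forests\\ in triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le proved that a triangle-free planar graph on $n$ vertices always has an induced forest on at least $\frac{5n}{9}$ vertices. His proof excludes a long list of configurations from a minimal counterexample. We give a short, self-contained proof based on graphs that are edge-critical for the feedback vertex number. Planarity is used only to bound the number of edges. In a supplementary section, we combine the same induction with a theorem of Nebesk\'y to raise the bound to $\frac{4n+3}{7}$.
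\end{abstract}

\section{Introduction}

The study of large induced forests in planar graphs goes back to Albertson and Berman~\cite{AB79}, who conjectured that such a forest can always cover half of the vertices. The conjecture was recently disproved by Jung~\cite{Jung26} and by Makarov~\cite{Makarov26}. The optimal fraction lies between $\frac25$, by Borodin~\cite{Borodin79}, and $\frac{25}{52}$, by Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ26}. For bipartite planar graphs on $n$ vertices, Akiyama and Watanabe~\cite{AW87} proposed the bound $\frac{5n}{8}$, which the cube attains, and Wang, Xie and Yu~\cite{WXY17} proved the bound $\frac{4n+3}{7}$.

For triangle-free planar graphs, Salavatipour~\cite{Salavatipour06} obtained $\frac{17n+24}{32}$, then Dross, Montassier and Pinlou~\cite{DMP19} obtained $\frac{6n+7}{11}$, and then Le~\cite{Le18} obtained $\frac{5n}{9}$. Recent papers~\cite{CGJ26,CLW26} report no later improvement, and we know of no other proof of Le's bound. Our purpose is to give a simple one.

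\subsection{Previous techniques}

Write $n(G)$ and $m(G)$ for the numbers of vertices and edges of a graph $G$. A \emph{feedback set} of $G$ is a set of vertices that meets every cycle, and $\tau(G)$ is the minimum size of such a set. A largest induced forest of $G$ thus has $n(G)-\tau(G)$ vertices.

The proofs in~\cite{Salavatipour06,DMP19,Le18} bound $\tau(G)$ by a linear function of $n(G)$ and $m(G)$. They find a configuration in a plane embedding of $G$, reduce it, and extend a forest of the smaller graph. A few small graphs violate the best such inequality, so Le adds correction terms and proves
\begin{equation}\label{eq:le}
27\tau(G)\le 2n(G)+5m(G)+5p(G)+2q(G).
\end{equation}
Here $p(G)$ counts cubes joined to the rest of $G$ by at most one edge, and $q(G)$ counts components isomorphic to $K_{3,3}$ minus an edge. Every reduction must keep track of these two numbers. The proof treats in turn the two special graphs, vertices of degree two, separating $4$-cycles, $4$-faces and $5$-faces, and the coefficients come from a linear program with nineteen constraints.

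Linear bounds are also known without planarity. For a connected triangle-free graph, Alon, Mubayi and Thomas~\cite{AMT01} proved $\tau\le\frac m4$, and Shi and Xu~\cite{SX17} proved $\tau\le\frac{5m-n+5}{19}$. Kelly and Liu~\cite{KL18} proved $\tau\le\frac{2m}{9}$ for all but finitely many $2$-connected triangle-free graphs of maximum degree at most three.

\subsection{Our technique}

Call a graph $G$ \emph{critical} if it is connected and $\tau(G-e)<\tau(G)$ for every edge $e$. Any graph can be cut into critical pieces by deleting edges without changing $\tau$. It therefore suffices to prove an inequality for critical graphs, and for them no correction terms are needed.

We use a single reduction: delete a vertex of largest degree and cut what remains into critical pieces. Induction costs an additive constant for each piece, and the deleted edges at that piece pay for it. Four edges are enough. Criticality rules out a nontrivial piece with fewer than three. A nontrivial piece with exactly three can be enlarged to another critical graph, and this shows that it costs less.

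Proving a linear inequality only for critical graphs is a familiar strategy. Our models are the work of Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ20} on independent sets and the potential method of Kostochka and Yancey~\cite{KY14} for coloring. The final appeal to Euler's formula is the same as in~\cite{Salavatipour06,DMP19,Le18}.

\subsection{Our results}

\begin{theorem}[Le~\cite{Le18}]\label{thm:main}
If $G$ is a triangle-free planar graph on $n$ vertices, then some set of at least $\frac{5n}{9}$ vertices induces a forest in $G$.
\end{theorem}

In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from the following inequality, which does not assume planarity. The inequality is proved in Section~\ref{sec:critical}.

\begin{theorem}\label{thm:critical}
Every triangle-free critical graph $G$ satisfies
\[
18\tau(G)\le 5m(G)-2n(G)+10.
\]
The inequality is strict if $G$ has a vertex of degree two.
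\end{theorem}

Criticality cannot be replaced by connectivity: six disjoint $4$-cycles linked by five bridges violate the inequality.

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:critical} and quotes only Euler's formula. Section~\ref{sec:extra} is a supplement. There we add two classical results to the same induction and reach the ratio $\frac47$, which Le~\cite{Le18} proposed as a goal.

\begin{theorem}\label{thm:extra}
If $G$ is a triangle-free planar graph on $n\ge1$ vertices, then some set of at least $\frac{4n+3}{7}$ vertices induces a forest in $G$.
\end{theorem}

\subsection{Preliminaries}

Graphs are finite and simple. A \emph{$k$-vertex} is a vertex of degree $k$, and a graph is \emph{subcubic} if all its degrees are at most three. The one-vertex graph is critical, and we call it \emph{trivial}. A \emph{critical decomposition} of $G$ is a family of critical subgraphs $K_1,\dots,K_r$, called \emph{pieces}, whose vertex sets partition $V(G)$ and which satisfy $\sum_i\tau(K_i)=\tau(G)$. Pieces need not be induced.

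\begin{observation}\label{obs:decomposition}
Every graph has a critical decomposition.
\end{observation}
\begin{proof}
Delete edges for as long as this can be done without changing $\tau$. Since $\tau$ is additive over components, the components of the resulting graph form a critical decomposition.
\end{proof}

\begin{observation}\label{obs:basic}
Let $G$ be a nontrivial critical graph. Then $G$ has no bridge, so its minimum degree is at least two. Every vertex $v$ satisfies $\tau(G-v)=\tau(G)-1$ and lies in a minimum feedback set.
\end{observation}
\begin{proof}
Deleting a bridge does not change $\tau$. If $e$ is an edge at $v$, then $\tau(G-v)\le\tau(G-e)\le\tau(G)-1$. Conversely, adding $v$ to a minimum feedback set of $G-v$ gives a feedback set of $G$.
\end{proof}

An edge of $G$ \emph{leaves} a subgraph $K$ if exactly one of its ends is in $K$. We put
\[
d(K)=\sum_{u\in V(K)}\bigl(\deg_G(u)-\deg_K(u)\bigr).
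\]
An edge that leaves $K$ contributes one to $d(K)$. An edge of $E(G)\setminus E(K)$ with both ends in $K$ contributes two.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take a critical decomposition of $G$. A trivial piece has $\tau=0$. A nontrivial piece $K$ is triangle-free and planar and contains a cycle, so Euler's formula gives $m(K)\le2n(K)-4$. By Theorem~\ref{thm:critical},
\[
18\tau(K)\le5\bigl(2n(K)-4\bigr)-2n(K)+10<8n(K).
\]
Summing over the pieces gives $\tau(G)\le\frac{4n}{9}$. The complement of a minimum feedback set is the required set. \qed

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

All our counting rests on one observation.

\begin{observation}\label{obs:count}
Let $v$ be a vertex of a nontrivial critical graph $G$, and let $K_1,\dots,K_r$ be a critical decomposition of $G-v$. Then, with $d$ computed in $G$,
\begin{gather*}
\tau(G)=1+\sum_i\tau(K_i),\qquad n(G)=1+\sum_i n(K_i),\\
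2m(G)=\deg_G(v)+\sum_i\bigl(2m(K_i)+d(K_i)\bigr).
\end{gather*}
Every trivial piece $K_i$ has $d(K_i)\ge2$.
\end{observation}
\begin{proof}
The first identity and the last assertion follow from Observation~\ref{obs:basic}. The other two identities count the vertices and sum the degrees of $G$.
\end{proof}

\paragraph{Overview of the proof.}
Subsection~\ref{sub:pieces} deals with nontrivial pieces $K$ that have $d(K)\le3$. We then apply Observation~\ref{obs:count} twice: to a $3$-vertex of a subcubic graph in Subsection~\ref{sub:subcubic}, and to a vertex of degree at least four in Subsection~\ref{sub:general}.

\subsection{Pieces with few leaving edges}\label{sub:pieces}

\begin{lemma}\label{lm:link}
Let $K$ be a nonempty proper induced subgraph of a critical graph $G$. List the ends in $K$ of the edges leaving $K$ as $t_1,\dots,t_{d(K)}$, with one term for each edge. For every minimum feedback set $S$ of $K$, there are indices $i\ne j$ such that $t_i$ and $t_j$ lie in the same component of $K-S$.
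\end{lemma}
\begin{proof}
Let $S'$ be a minimum feedback set of $G-V(K)$, and let $e$ be an edge leaving $K$. The graphs $K$ and $G-V(K)$ are disjoint subgraphs of $G-e$, so $|S|+|S'|\le\tau(G-e)<\tau(G)$. Hence some cycle of $G$ avoids $S\cup S'$. This cycle has vertices both inside and outside $K$. A maximal subpath of it in $K$, possibly a single vertex, joins the ends of two different leaving edges.
\end{proof}

\begin{lemma}\label{lm:three}
Let $G$ be a triangle-free critical graph, and let $K$ be a nontrivial critical subgraph with $V(K)\ne V(G)$. Then $d(K)\ge3$. If $d(K)=3$, then there is a triangle-free critical graph $K^+$ that has a $2$-vertex and satisfies
\[
n(K^+)=n(K)+2,\qquad m(K^+)=m(K)+4,\qquad \tau(K^+)=\tau(K)+1.
\]
\end{lemma}
\begin{proof}
Suppose that $d(K)\le3$. Since $G$ is connected and has no bridge, at least two edges leave $K$. Hence $K$ is induced, and Lemma~\ref{lm:link} applies. Each $t_i$ lies in a minimum feedback set of $K$ by Observation~\ref{obs:basic}, so by Lemma~\ref{lm:link} at least two terms of the list differ from $t_i$. Thus $d(K)=3$, and $t_1,t_2,t_3$ are distinct.

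As $K$ has no triangle, we may assume that $t_2$ and $t_3$ are nonadjacent. Form $K^+$ from $K$ by adding two vertices $y,z$ and the four edges
\[
yz,\quad zt_1,\quad yt_2,\quad yt_3.
\]
This graph is connected and triangle-free, and $z$ is a $2$-vertex.

Adding $y$ to a feedback set of $K$ gives a feedback set of $K^+$. A feedback set of $K^+$ of size at most $\tau(K)$ would be a minimum feedback set of $K$, and by Lemma~\ref{lm:link} it would miss a cycle through $y$. Therefore $\tau(K^+)=\tau(K)+1$.

It remains to check that $\tau(K^+-e)\le\tau(K)$ for every edge $e$. If $e\in E(K)$, take $y$ together with a minimum feedback set of $K-e$; this has size at most $\tau(K)$ because $K$ is critical. Otherwise $e$ lies on the new path from $y$ to some $t_i$. Fix $j\ne i$. Every cycle of $K^+-e$ that is not contained in $K$ passes through $t_j$, so we may take a minimum feedback set of $K$ that contains $t_j$.
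\end{proof}

\subsection{Subcubic graphs}\label{sub:subcubic}

For a graph $H$, let $\sigma(H)=10\tau(H)-4m(H)+3n(H)$.

\begin{lemma}\label{lm:subcubic}
Every triangle-free subcubic critical graph $G$ has $\sigma(G)\le6$.
\end{lemma}
\begin{proof}
We use induction on $n(G)$. If $G$ is trivial, then $\sigma(G)=3$. If $G$ is a cycle, then $\sigma(G)=10-n(G)\le6$. Otherwise all degrees are two or three and $G$ has a $3$-vertex $v$. If $G$ is not cubic, then by connectivity we can choose $v$ adjacent to a $2$-vertex.

Take a critical decomposition $K_1,\dots,K_r$ of $G-v$. Observation~\ref{obs:count} gives
\[
\sigma(G)=7+\sum_i\bigl(\sigma(K_i)-2d(K_i)\bigr).
\]
A trivial piece contributes at most $3-4=-1$ to the sum. A nontrivial piece contributes at most $6-6=0$, by induction and Lemma~\ref{lm:three}. So $\sigma(G)\le7$.

If $G$ is cubic, then $n(G)$ is even, and so is $\sigma(G)$. If not, some vertex has degree one in $G-v$, and by Observation~\ref{obs:basic} it forms a trivial piece. In both cases $\sigma(G)\le6$.
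\end{proof}

\subsection{Graphs of arbitrary degree}\label{sub:general}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
For a graph $H$, let $\rho(H)=18\tau(H)-5m(H)+2n(H)$. We prove by induction on $n(G)$ that $\rho(G)\le10$, and that $\rho(G)\le9$ if $G$ has a $2$-vertex. The trivial graph has $\rho=2$, so let $G$ be nontrivial.

Suppose first that $G$ is subcubic and has $n_2$ vertices of degree two. Then $2m(G)=3n(G)-n_2$, and Lemma~\ref{lm:subcubic} gives
\[
10\rho(G)=18\sigma(G)+22m(G)-34n(G)\le108-n(G)-11n_2.
\]
Both assertions follow because $\rho(G)$ is an integer.

Now suppose that $G$ has a vertex $v$ of degree at least four. Take a critical decomposition $K_1,\dots,K_r$ of $G-v$. Observation~\ref{obs:count} gives
\begin{equation}\label{eq:rho}
\rho(G)=20-\tfrac52\deg_G(v)+\sum_i\bigl(\rho(K_i)-\tfrac52d(K_i)\bigr),
\end{equation}
and $20-\frac52\deg_G(v)\le10$. By Lemma~\ref{lm:three}, each piece $K$ falls into one of three cases.

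\begin{description}
\item[Case 1] $K$ is trivial. It contributes at most $2-5<0$ to the sum.

\item[Case 2] $K$ is nontrivial and $d(K)\ge4$. By induction it contributes at most $10-10=0$, and its contribution is negative if $K$ has a $2$-vertex.

\item[Case 3] $K$ is nontrivial and $d(K)=3$. If $v$ were the only vertex outside $K$, at least four edges would leave $K$. If there were exactly one more, at least $(4-1)+(2-1)=4$ edges would leave $K$. So at least three vertices lie outside $K$, and the graph $K^+$ of Lemma~\ref{lm:three} has fewer vertices than $G$. Since $K^+$ has a $2$-vertex, induction gives
\[
9\ge\rho(K^+)=\rho(K)+18-20+4.
\]
Thus $\rho(K)\le7$, and $K$ contributes at most $7-\frac{15}{2}<0$.
\end{description}

Hence $\rho(G)\le10$. If $G$ has a $2$-vertex $u$, then the piece containing $u$ either is trivial or, by Observation~\ref{obs:basic}, has $u$ as a $2$-vertex. Its contribution to~\eqref{eq:rho} is negative, so $\rho(G)\le9$.
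\end{proof}

\section{Supplement: proof of Theorem~\ref{thm:extra}}\label{sec:extra}

Nothing in this section is needed for Theorem~\ref{thm:main}. To go further, we replace Lemma~\ref{lm:subcubic} by a sharper bound. It comes from the known connection between feedback sets and maximum genus; see~\cite{NSS23}, and also~\cite{CLW26}, where edges outside a spanning tree are paired in the same way. For a connected graph $H$, let $\beta(H)=m(H)-n(H)+1$.

\begin{theorem}[Kotzig~\cite{Kotzig57}]\label{thm:kotzig}
The edges of a connected graph with an even number of edges can be partitioned into paths of length two.
\end{theorem}

\begin{theorem}[Nebesk\'y~\cite{Nebesky81}]\label{thm:nebesky}
Let $G$ be connected. Let $\xi(G)$ be the minimum, over spanning trees $T$, of the number of components of $G-E(T)$ with an odd number of edges. Then
\[
\xi(G)=\max_{A\subseteq E(G)}\bigl(c(G-A)+b(G-A)-|A|-1\bigr),
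\]
where $c$ counts all components and $b$ counts those with odd $\beta$.
\end{theorem}

\begin{lemma}\label{lm:exact}
Every subcubic critical graph $G$ has $2\tau(G)\le\beta(G)+1$.
\end{lemma}
\begin{proof}
The edges of a connected graph with $k$ edges can be covered by at most $\lceil k/2\rceil$ vertices: add a pendant edge if $k$ is odd, and take the centers of the paths in Theorem~\ref{thm:kotzig}. Covering the edges outside an optimal spanning tree in this way gives $2\tau(G)\le\beta(G)+\xi(G)$. Let $A$ attain the maximum in Theorem~\ref{thm:nebesky}, and let $H$ range over the components of $G-A$. Since $\sum_H\beta(H)=\beta(G)+c(G-A)-|A|-1$, we obtain
\[
\tau(G)\le\sum_H\lceil\beta(H)/2\rceil.
\]
Each $H$ is subcubic, so $m(H)\le3\tau(H)+(n(H)-\tau(H)-1)$, that is, $\beta(H)\le2\tau(H)$. The displayed sum is therefore at most $\tau(G-A)$. Criticality forces $A=\emptyset$, and so $\tau(G)\le\lceil\beta(G)/2\rceil$.
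\end{proof}

For a graph $H$, let $\psi(H)=7\tau(H)-2m(H)+n(H)$. Kelly and Liu~\cite{KL17} used the same coefficients for planar graphs of girth at least five. The cube has $\tau=3$ and $\psi=5$.

\begin{lemma}\label{lm:psi}
Every triangle-free planar critical graph $G$ other than the cube has $\psi(G)\le4$.
\end{lemma}
\begin{proof}
We use induction on $n(G)$. The trivial graph has $\psi=1$. If $G$ is nontrivial and subcubic, with $n_2$ vertices of degree two, then Lemma~\ref{lm:exact} gives $\psi(G)\le7-\frac14(n(G)+3n_2)$. The bound $m(G)\le2n(G)-4$ gives $n(G)+n_2\ge8$. So $\psi(G)<5$ unless $G$ is cubic on eight vertices, and the only such triangle-free planar graph is the cube.

Otherwise let $\deg_G(v)\ge4$, and take a critical decomposition $K_1,\dots,K_r$ of $G-v$. By Observation~\ref{obs:count},
\[
\psi(G)=8-\deg_G(v)+\sum_i\bigl(\psi(K_i)-d(K_i)\bigr).
\]
It suffices to show that $\psi(K)\le d(K)$ for each piece $K$. This holds for trivial pieces. For the others, induction and Lemma~\ref{lm:three} leave two cases.

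\begin{description}
\item[Case 1] $d(K)=3$. Each component of $G-V(K)$ sends at least two edges to $K$, so there is just one. Contracting it and subdividing one edge produces $K^+$, which is therefore planar. As in Subsection~\ref{sub:general}, $K^+$ has fewer vertices than $G$. It has a $2$-vertex, so it is not the cube. Hence $\psi(K)=\psi(K^+)-1\le3$.

\item[Case 2] $K$ is a cube and $d(K)=4$. We show that this is impossible. The subgraph $K$ is induced, since a further edge between its vertices would lie in a $4$-face of $K$ and create a triangle. Let $t_1,\dots,t_4$ be as in Lemma~\ref{lm:link}. Three vertices of the cube that do not induce a path either lie in one color class or include an antipodal pair. Either way they form a minimum feedback set, and any two vertices extend to such a triple. So some minimum feedback set of $K$ contains three of the four terms $t_i$, unless these terms are distinct and every three of them induce a path. In that event they induce a $4$-cycle, and the neighbors of $t_1$ in $K$ form a minimum feedback set that contains two terms and isolates $t_1$. Both outcomes contradict Lemma~\ref{lm:link}.\qedhere
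\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
If $G$ is a forest, take all its vertices. Otherwise a critical decomposition of $G$ has at least one nontrivial piece. By Lemma~\ref{lm:psi} and Euler's formula, every such piece $K$ satisfies $7\tau(K)\le2m(K)-n(K)+5\le3n(K)-3$. Summing gives $\tau(G)\le\frac{3n-3}{7}$.
\end{proof}

\section{Conclusion}

Restricting the induction to critical graphs removes both the correction terms of~\eqref{eq:le} and the analysis of faces. It also shows how little planarity the bound $\frac{5n}{9}$ needs. The computation in Section~\ref{sec:main} gives $18\tau(K)\le8n(K)$ as soon as $m(K)\le2n(K)-2$, so the bound holds for every triangle-free graph whose edge set is a union of two forests. We do not know whether a closer study of critical graphs can lead to the ratio $\frac58$ conjectured by Akiyama and Watanabe.

\end{document}
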